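# Optimal multipoint interferometric Purcell suppression over gigahertz bandwidths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference between two coupling points can protect a superconducting qubit from Purcell decay without filter modes or feedline mismatch. The resulting notch is narrow: a suppression of 100 has been demonstrated over 400 MHz. We show that coupling one readout resonator capacitively to a matched feedline at $N+1$ points gives a Chebyshev stopband of order $N$, again with no filter modes. We solve the circuit to all orders in the feedline coupling. We also prove that, in the limit of small linewidth, this design is the unique optimum among all capacitive couplings that use the same length of feedline. For the parameters of the demonstrated device, whose linewidth is 13.8 MHz, three coupling points guarantee a suppression of 100 over 1.7 GHz, and six guarantee $2\times10^4$ over 3 GHz. With five points, the suppression exceeds 200 over 3 GHz under worst-case coupling errors of 2%. All results are analytic and concern a lossless circuit model.

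## I. Introduction

Dispersive readout of a superconducting qubit is fast only if the readout resonator decays quickly into its feedline [1]. The qubit inherits part of this decay through the Purcell effect [2], so fast readout needs a circuit that couples strongly to the feedline at the resonator frequency and weakly at the qubit frequency. The width of the protected band matters as much as its depth. Tunable qubits move by hundreds of megahertz or more, and qubits that share a feedline have different frequencies.

Wide protected bands have usually been obtained with dedicated filter structures [3–6]. Recently, a bandpass filter with two notches gave a measured Purcell-limited lifetime above 1 ms over 1.2 GHz [7]. Simulations of a two-stub filter gave the same lifetime over about 1.5 GHz [8]. Interference offers another route. It can occur between a readout resonator and a filter resonator [9,10], through an added capacitor [11], or among the modes of the readout circuit [12,13]. The intrinsic filter of Sunada *et al.* reaches a suppression of 100 over 600 MHz in this way [13].

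Yen *et al.* [14] showed that interference in the feedline itself is enough. Their resonator couples to a matched feedline at two points, one capacitive and one inductive, and they measured a suppression of 100 over 400 MHz. Because it adds neither modes nor mismatch, their filter suits all-pass readout [15]. Its bandwidth is limited by the fact that the emission amplitude has a single zero in the qubit band. This leaves open how wide a band can be protected under the same constraints, and at what cost.

Here, we answer this question for capacitive coupling. We give a filter of arbitrary order, bound its suppression at finite linewidth, and prove that no other capacitive coupling reaches the same interference suppression with less feedline.

Two ingredients come from earlier work. Shaping a decay spectrum with many coupling points is familiar from giant atoms [16–18], and the weights we use are those of Dolph's antenna array [19]. The closest optimality result we know is that of Fuchs and Fuchs [20], who showed that Dolph's array remains optimal among arbitrarily spaced arrays for certain ranges of length. Their problem compares the sidelobes with the peak of the main beam. A readout resonator generally lies on the skirt of the response, so we need, and prove, a bound that holds at every frequency on the skirt.

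## II. Device Design

As in the circuit simulations of Ref. [14], we model the readout resonator as a parallel $LC$ circuit. A transmon of total capacitance $C_\Sigma$ couples to its voltage node through a capacitance $C_g$. We call this node the pad. The feedline meanders so that it passes the pad several times, and it couples to the pad capacitively on each pass.

We label points on the feedline by their propagation delay $x$. The coupling is a nonnegative capacitance profile $dC(x)$, with total $C_m$, confined to an interval of length $D$. The feedline is matched: with the pad grounded, its impedance is $Z_0$ everywhere. A coupler therefore takes over part of the line's capacitance to ground. Point couplers are the limit of short ones.

The waves that the pad sends to the right and to the left are proportional to

$$A(\omega)=\int e^{j\omega x}\,dC(x) \tag{1}$$

and to its complex conjugate, so they vanish together. The feedline presents to the pad the admittance (see Appendix A)

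$$Y_f(\omega)=\frac{Z_0\omega^2}{2}\iint e^{-j\omega|x-x'|}\,dC(x)\,dC(x'),\qquad G(\omega)\equiv\mathrm{Re}\,Y_f=\frac{Z_0\omega^2}{2}|A(\omega)|^2 . \tag{2}$$

A filter mode would appear as a pole of this admittance. Equation (2) has no pole anywhere in the complex plane, whatever the number of couplers.

Following Ref. [14], we define the Purcell suppression $S=\Gamma_{P,\text{unfiltered}}/\Gamma_P$ at fixed resonator frequency $\omega_r$, linewidth $\kappa$ and qubit coupling $g$. The reference rate is

$$\Gamma_{P,\text{unfiltered}}=\kappa\left(\frac{g}{\Delta}\right)^2\left(\frac{\omega_q}{\omega_r}\right)^3\left(\frac{2\omega_q}{\omega_q+\omega_r}\right)^2, \tag{3}$$

where $\Delta=\omega_q-\omega_r$ and $g=g_0\sqrt{\omega_q/\omega_r}$. Three quantities control $S$:

$$S_0(\omega_q)=\left|\frac{A(\omega_r)}{A(\omega_q)}\right|^2,\qquad M=\frac{C_m}{|A(\omega_r)|},\qquad \Lambda=M^2\frac{\kappa}{\omega_r}\left(3+\frac{\omega_rD}{2}\right). \tag{4}$$

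Here $S_0$ is the suppression due to interference. The ratio $M\ge1$ is the total coupling capacitance in units of the single capacitor that would give the same linewidth. The number $\Lambda$ bounds the reactive back-action of the feedline. For every profile with $\Lambda<1$ and every $\omega_q<\omega_r$, we show in Appendix A that

$$(1-\Lambda)^2S_0\;\le\;S\;\le\;(1+\Lambda)^2S_0+\frac{1}{S_0}\left(\frac{\kappa}{2\Delta}\right)^2 . \tag{5}$$

These inequalities hold to all orders in the feedline coupling. In particular, $S\to S_0$ as $\kappa\to0$.

The design can be understood by adding couplers one at a time. Two equal couplers half a wavelength apart cancel at one frequency. Adding a copy of this pair half a wavelength further along gives weights $1:2:1$ and squares the amplitude. Each further coupler adds one more zero, and a small change of the weights spreads the zeros across a band.

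Let the qubit band be $I=[\omega_-,\omega_+]$, with $\omega_->0$ and center $\omega_0$. We assume $\omega_+<\omega_r\le2\omega_0$ and define

$$\tau=\frac{\pi}{\omega_0},\qquad s=\cos\frac{\omega_-\tau}{2},\qquad s_r=\left|\cos\frac{\omega_r\tau}{2}\right|>s . \tag{6}$$

We place $N+1$ couplers at spacing $\tau$, which is half a wavelength at $\omega_0$. Their capacitances are chosen so that

$$A(\omega)\propto P(\omega)=\mathcal T_N\!\left(\frac{\cos(\omega\tau/2)}{s}\right), \tag{7}$$

where $\mathcal T_N$ is the Chebyshev polynomial of degree $N$. The capacitances are positive for every $N$ (see Appendix B). With $a=1-s^2$, their ratios are

$$\begin{aligned}
N=2:&\quad 1:2a:1,\\
N=3:&\quad 1:3a:3a:1,\\
N=4:&\quad 1:4a:2a(2+a):4a:1,\\
N=5:&\quad 1:5a:5a(1+a):5a(1+a):5a:1 .
\end{aligned} \tag{8}$$

Their common scale sets $\kappa$. Since $|P|\le1$ on $I$ and this value is reached,

$$\min_{\omega_q\in I}S_0=R_N^2,\qquad R_N=\mathcal T_N(s_r/s),\qquad M=\frac{\mathcal T_N(1/s)}{R_N}. \tag{9}$$

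The suppression thus grows exponentially with $N$. The ratio $M$ also grows with $N$ unless $\omega_r=2\omega_0$, in which case $M=1$ at every order. That case can always be reached by extending the band downward to $\omega_-=\omega_r-\omega_+$.

One might expect to do better with more couplers, uneven spacings or a continuous profile. We prove in Appendix B that this is impossible. **Every nonnegative profile of length $D\le N\tau$ satisfies**

$$\min_{\omega_q\in I}S_0\le R_N^2, \tag{10}$$

**and equality holds only for the profile of Eq. (7), up to scale and translation.** The optimal profile does not depend on $\omega_r$, so one pattern is optimal for all the resonators of a multiplexed line. For a length that is not a multiple of $\tau$, we also obtain

$$\min_{\omega_q\in I}S_0\le\exp\!\left[\frac{2D}{\tau}\,\mathrm{arccosh}\frac{s_r}{s}\right]. \tag{11}$$

To reach a target $S_0\ge S_*>1$ across the band, it therefore suffices to take

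$$N=\left\lceil\frac{\mathrm{arccosh}\sqrt{S_*}}{\mathrm{arccosh}(s_r/s)}\right\rceil , \tag{12}$$

and no capacitive design of length $(N-1)\tau$ or less reaches it.

Finally, we consider fabrication errors. Suppose that coupler $k$ has a relative capacitance error $\delta_k$ and a delay error $\epsilon_k$, with $|\delta_k|+\omega_r|\epsilon_k|\le d<1/M$. For every such pattern of errors, the lower bound of Eqs. (5) and (9) holds after the replacements (see Appendix C)

$$R_N\to\frac{1-Md}{1/R_N+Md},\qquad M\to\frac{M(1+d)}{1-Md},\qquad \frac{\omega_rD}{2}\to\frac{\omega_rD}{2}+d . \tag{13}$$

An error common to all the capacitances leaves $S_0$ unchanged.

## III. Calculated Performance

We evaluate these formulas for the device parameters of Ref. [14]: $\omega_r/2\pi=7578.5$ MHz, $\kappa/2\pi=13.8$ MHz and $g_0/2\pi=246$ MHz. That device has its notch at 5330 MHz. For $N=1$ and the same center, Eq. (9) gives $S_0\ge100$ over 418 MHz. This is close to the 400 MHz measured there with a different first-order circuit.

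Table I lists higher-order designs. We take a wave speed of $1.2\times10^8$ m/s and give each coupler a length of 0.5 mm, or a delay $w$ with $\omega_rw<0.2$. The finite length multiplies $A$ by $\sin(\omega w/2)/(\omega w/2)$. This lowers $S_0$ by less than 0.34%, raises $M$ by less than 0.17%, and gives $D=N\tau+w$. All three effects are included. Because Eq. (3) increases with $\omega_q$, the lifetime bound is the suppression bound divided by the unfiltered rate at $\omega_+$.

**Table I.** Lower bounds on the suppression $S$ and the Purcell-limited lifetime $T_{1,P}$, valid at every frequency in the band. The length is the distance between the outer couplers. The last column allows worst-case errors $d=2\%$ at the nominal $\omega_r$ and $\kappa$.

| Couplers | Band (GHz) | Length (mm) | $s$ | $s_r$ | $R_N$ | $M$ | $\Lambda$ | $S\ge$ | $T_{1,P}\ge$ (ms) | $S\ge$ ($d=2\%$) |
|---|---|---|---|---|---|---|---|---|---|---|
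| 3 | 4.48–6.18 | 23 | 0.2479 | 0.6152 | 11.32 | 2.79 | 0.108 | 101 | 0.10 | 32 |
| 4 | 4.83–5.83 | 34 | 0.1468 | 0.6152 | 281.7 | 4.42 | 0.349 | $3.3\times10^4$ | 73 | 31 |
| 4 | 4–6 | 36 | 0.3090 | 0.7243 | 44.48 | 2.83 | 0.150 | $1.4\times10^3$ | 2.2 | 96 |
| 5 | 3–6 | 53 | 0.5 | 0.8794 | 52.80 | 1.84 | 0.085 | $2.3\times10^3$ | 3.6 | 240 |
| 6 | 3–6 | 67 | 0.5 | 0.8794 | 169.3 | 2.14 | 0.137 | $2.1\times10^4$ | 32 | 270 |

The first two rows are centered on the notch of Ref. [14]. With three couplers, the band of hundredfold suppression widens from 400 MHz to 1.7 GHz. With six, the lifetime bound is 32 ms across 3 GHz, whereas Ref. [14] reports more than 16 ms at the notch alone.

The third row gives 2.2 ms over 2 GHz. This band contains the 4.7–5.9 GHz band of the dedicated filter of Ref. [7], and our linewidth is nearly twice theirs. The comparison is only indicative, because those lifetimes were measured on a device with other parameters.

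The component values are ordinary. A $50\,\Omega$ quarter-wave resonator has an effective capacitance of $\pi/4\omega_rZ_0=330$ fF, which gives $|A(\omega_r)|=22.5$ fF. Then $C_m\le100$ fF in every row. No single coupler exceeds 40 fF, which is less than half the capacitance of 0.5 mm of feedline.

The last column shows the effect of errors. We chose $d=2\%$ because Ref. [14] estimates that its coupling ratio was within 2% of the optimum. At this level the errors determine the bound, and designs with small $M$ are best. Five couplers still guarantee a suppression of 240 over 3 GHz. Reflections from the ends of the feedline do not move the zeros (see Appendix C).

The construction also applies to reflection readout. An open end supplies a mirror image of each coupler and halves the required length (see Appendix E). The third row of Table I then needs only **two** couplers, in the ratio $2.71:1$, placed 6 mm and 18 mm from the open end.

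## IV. Conclusions and Outlook

We have extended interferometric Purcell suppression from a single notch to a stopband of any order, with no filter modes and no mismatch. The response and the capacitances are given in closed form, with explicit bounds at finite linewidth and under fabrication errors. Among capacitive couplings, the design gives the largest interference suppression that a given length of feedline allows.

The cost is half a wavelength of feedline per order, compared with a quarter wavelength in total in Ref. [14]. This length can be shared by the resonators on one line, and the filter is compatible with the all-pass condition (see Appendix D). It can also be placed behind an existing filter, because the factor $|A|^2$ appears for any lossless network between the qubit and the pad.

We have not built or simulated a device. The model assumes an electrically small pad, and it omits internal loss and direct coupling of the qubit to the feedline. These effects would limit the deepest entries of Table I. Equation (10) does not cover circuits with filter modes, which can give deeper suppression. Nor does it cover inductive couplers such as the one in Ref. [14]. Mutual inductances can have either sign and can shorten the filter, and finding the optimum for that larger class remains open.

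## Appendix A: Filtered Purcell Decay Rate

### 1. Exact solution

We use phasors with the engineering sign convention, in which a capacitor has admittance $j\omega C$. Let $V$ be the pad voltage, and let $v(x)$ and $i(x)$ be the feedline voltage and current. An element $dx$ of the line has inductance $Z_0\,dx$ and total capacitance $dx/Z_0$, of which $dC$ goes to the pad. Hence

$$dv=-j\omega Z_0\,i\,dx,\qquad di=-j\omega\,\frac{v}{Z_0}\,dx+j\omega V\,dC . \tag{A1}$$

These equations describe a uniform line driven by a distributed current source. The solution with no incoming wave is

$$v(x)=\frac{j\omega Z_0V}{2}\int e^{-j\omega|x-x'|}\,dC(x'). \tag{A2}$$

The current that leaves the pad through the couplers is $j\omega\int(V-v)\,dC=(j\omega C_m+Y_f)V$, with $Y_f$ given by Eq. (2). Its real part follows from $\iint\cos\omega(x-x')\,dC\,dC=|A|^2$.

With the junction shorted, the total admittance at the pad is

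$$Y(\omega)=j\omega C_r+\frac{1}{j\omega L_r}+Y_f(\omega), \tag{A3}$$

where $C_r$ includes $C_m$ and $C_g$. The junction sees $Y_{\rm in}=j\omega C_\Sigma+\omega^2C_g^2/Y$. We use the standard decay rate of a weakly anharmonic qubit, $\Gamma_P=\mathrm{Re}\,Y_{\rm in}(\omega_q)/C_\Sigma$ [14,21], and obtain

$$\Gamma_P=\frac{\omega_q^2C_g^2\,G(\omega_q)}{C_\Sigma\,|Y(\omega_q)|^2}. \tag{A4}$$

More generally, let the junction and the pad be joined by a lossless reciprocal two-port with admittance matrix $y$. Then $\mathrm{Re}\,Y_{\rm in}=|y_{12}|^2G/|y_{22}+Y_f|^2$, so the factor $|A|^2$ is again present.

The readout parameters are those of the loaded resonator:

$$\mathrm{Im}\,Y(\omega_r)=0,\qquad C_e=\frac12\frac{d\,\mathrm{Im}\,Y}{d\omega}\bigg|_{\omega_r},\qquad \kappa=\frac{G(\omega_r)}{C_e},\qquad g^2=\frac{C_g^2\omega_q\omega_r}{4C_\Sigma C_e}, \tag{A5}$$

with effective capacitance $C_e>0$. In these terms, Eq. (3) reads

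$$\Gamma_{P,\text{unfiltered}}=\frac{\kappa\,C_g^2\,\omega_q^6}{C_\Sigma C_e\,\omega_r^2(\omega_r^2-\omega_q^2)^2},$$

and Eq. (2) gives $G(\omega)=\kappa C_e(\omega/\omega_r)^2/S_0(\omega)$. Dividing by Eq. (A4), we find the exact relation

$$S(\omega)=S_0(\omega)\left[\frac{\omega\,|Y(\omega)|}{C_e(\omega_r^2-\omega^2)}\right]^2 . \tag{A6}$$

### 2. Bound on the back-action

Write $H(\omega)=\omega\,\mathrm{Im}\,Y=C_r\omega^2-1/L_r+h(\omega)$, where

$$h(\omega)=-\frac{Z_0\omega^3}{2}\iint\sin(\omega|x-x'|)\,dC\,dC .$$

If $F(x)$ is the capacitance to the left of $x$, then

$$\iint|x-x'|\,dC\,dC=2\int F(C_m-F)\,dx\le \frac{C_m^2D}{2}.$$

Equations (2), (4) and (A5) give $Z_0\omega_r^2C_m^2=2M^2\kappa C_e$. Therefore, for $0<\omega\le\omega_r$,

$$\frac{|h'(\omega)|}{2\omega}\le\frac{Z_0C_m^2\,\omega}{4}\left(3+\frac{\omega D}{2}\right)\le\frac{\Lambda C_e}{2}. \tag{A7}$$

The quantity $H'(\omega)/2\omega=C_r+h'(\omega)/2\omega$ equals $C_e$ at $\omega_r$. By Eq. (A7), it stays within $\Lambda C_e$ of that value on $(0,\omega_r]$. Integrating from $\omega$ to $\omega_r$, where $H$ vanishes, gives

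$$(1-\Lambda)\,C_e(\omega_r^2-\omega^2)\le -H(\omega)\le(1+\Lambda)\,C_e(\omega_r^2-\omega^2). \tag{A8}$$

For $\Lambda<1$, the susceptance thus has no zero between zero frequency and $\omega_r$. We now insert $\omega^2|Y|^2=H^2+\omega^2G^2$ into Eq. (A6). Equation (A8) bounds the first term. The second is bounded using $\omega^3/[\omega_r^2(\omega_r+\omega)]\le1/2$. This proves Eq. (5).

Prescribed values of $\omega_r$, $\kappa$ and $C_e$ can be met exactly. The scale of the profile is fixed by $G(\omega_r)=\kappa C_e$. Next, $H'(\omega_r)=2\omega_rC_e$ fixes $C_r$, which lies within $\Lambda C_e/2$ of $C_e$ by Eq. (A7). Finally, $H(\omega_r)=0$ fixes $1/L_r=-H(0)$, which is positive by Eq. (A8). In Table I, $C_r>270$ fF, which leaves ample room for $C_m$ and $C_g$.

## Appendix B: Analytic Derivation of the Optimal Profile

### 1. Positivity of the capacitances

Let $p=\cos(\omega\tau/2)$. Taylor's formula gives

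$$\mathcal T_N(p/s)=\sum_{k=0}^N\frac{(1/s-1)^k}{k!}\,p^k\,\mathcal T_N^{(k)}(p). \tag{B1}$$

We use two identities. The first is $\mathcal T_n'=2n(\mathcal T_{n-1}+\mathcal T_{n-3}+\cdots)$, with any $\mathcal T_0$ term halved. The second is $2p\,\mathcal T_n=\mathcal T_{n+1}+\mathcal T_{|n-1|}$.

They show that every term of Eq. (B1) is a nonnegative combination of $\mathcal T_N,\mathcal T_{N-2},\dots$. The term $k=1$ contains each of these with a positive coefficient. Since $\mathcal T_n(p)=\cos(n\omega\tau/2)$, the function $P$ is the transform of $N+1$ positive capacitances at $x=-N\tau/2,\,-N\tau/2+\tau,\dots,N\tau/2$. Expanding for $N\le5$ gives Eq. (8).

### 2. Upper bound for an arbitrary profile

Take any nonzero, nonnegative profile on $[-\sigma,\sigma]$, where $\sigma=N\tau/2$, and normalize it so that $\max_I|A|=1$. Put $\Omega=2\omega_0$. We prove that

$$|A(\omega)|\le|P(\omega)|\qquad\text{for all }\omega\in[0,\Omega]\setminus I. \tag{B2}$$

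At $\omega=\omega_r$, this is Eq. (10). We work with the complex frequency $z=\omega+j\eta$. The function $P$ is even and entire, and

$$P(j\eta)=\mathcal T_N\!\left(\frac{\cosh(\eta\tau/2)}{s}\right)\sim\frac{e^{\sigma|\eta|}}{2s^N}\qquad(|\eta|\to\infty).$$

*Zero counting.* Suppose that $f$ is entire and real on the real axis. Suppose also that $|f|\le1$ on $I$, and that $|f(\omega+j\eta)|\le mP(j\eta)$ everywhere for some $m\ge1$. We claim that, for real $\lambda$ with $|\lambda|<1/m$, all zeros of $P-\lambda f$ in the strip $0\le\mathrm{Re}\,z\le\Omega$ lie in $I$.

On the lines $\mathrm{Re}\,z=0$ and $\mathrm{Re}\,z=\Omega$ we have $|P(z)|=P(j\eta)$. Moreover, $|P(\omega+j\eta)|/P(j\eta)\to1$ uniformly in $\omega$ as $|\eta|\to\infty$. Hence $|\lambda f|<|P|$ on the boundary of every sufficiently tall rectangle cut from the strip.

In the strip, $\cos(z\tau/2)$ takes each value in $(-1,1)$ exactly once, so $P$ has exactly $N$ zeros there, all simple. By Rouché's theorem, $P-\lambda f$ also has exactly $N$ zeros there. But $P$ alternates between $+1$ and $-1$ at $N+1$ points of $I$, where $|\lambda f|<1$. Thus $P-\lambda f$ has $N$ zeros in $I$, and the claim follows.

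*Use of positivity.* For real $\phi$, define

$$f_\phi(z)=\int\cos(zx+\phi)\,dC(x),\qquad u=f_0 .$$

On the real axis, $f_\phi=\mathrm{Re}(e^{j\phi}A)$, so $|f_\phi|\le1$ on $I$. Since $dC\ge0$ and $|\cos(\alpha+j\beta)|\le\cosh\beta$ for real $\alpha$ and $\beta$,

$$|f_\phi(\omega+j\eta)|\le u(j\eta). \tag{B3}$$

This is the ridge property of characteristic functions [22].

*Bound on the imaginary axis.* We next show that

$$u(j\eta)\le P(j\eta)\qquad\text{for all real }\eta . \tag{B4}$$

For $0<r<1$, let $u_r(z)=u(rz)/\max_{\omega\in I}|A(r\omega)|$. Then $|u_r|\le1$ on $I$, and $u_r(j\eta)=O(e^{r\sigma|\eta|})$. The positive ratio $u_r(j\eta)/P(j\eta)$ therefore tends to zero as $|\eta|\to\infty$, and it attains a maximum $m$ at some $\eta_0$.

Suppose that $m>1$. By Eq. (B3), the zero-counting claim applies to $f=u_r$. Both $P$ and $u_r$ are even. So, for $0<\lambda<1/m$, the function $P-\lambda u_r$ has no zero in the connected open set

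$$U=\{z:|\mathrm{Re}\,z|<\Omega\}\setminus(I\cup-I).$$

Let $\lambda\to1/m$. By Hurwitz's theorem, $P-u_r/m$ either has no zero in $U$ or vanishes identically. It vanishes at $j\eta_0\in U$, so it vanishes identically. This is impossible, because $|u_r/m|<1$ on $I$ while $|P|$ reaches 1 there. Hence $m\le1$, and letting $r\to1$ gives Eq. (B4).

*Bound on the real axis.* By Eqs. (B3) and (B4), the zero-counting claim applies to every $f_\phi$ with $m=1$. Suppose that $|f_\phi(\omega)|>|P(\omega)|$ at some $\omega\in[0,\Omega]\setminus I$. Then $\lambda=P(\omega)/f_\phi(\omega)$ satisfies $|\lambda|<1$ and produces a zero outside $I$, which is a contradiction. Choosing $\phi$ so that $f_\phi(\omega)=|A(\omega)|$ proves Eq. (B2).

### 3. Uniqueness and other lengths

Suppose that equality holds in Eq. (B2) at $\omega_r$. We first show that $u\equiv P$.

If $\omega_r<\Omega$, then $P-f_\phi$ vanishes at $\omega_r$ for some $\phi$. We apply Hurwitz's theorem to $P-\lambda f_\phi$ as $\lambda\to1$, on the strip $0<\mathrm{Re}\,z<\Omega$ with $I$ removed. This gives $f_\phi\equiv P$. Taking even parts gives $u\cos\phi=P$. Since $|u|\le1$ on $I$ and $u(0)>0$, we must have $\cos\phi=1$.

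If $\omega_r=\Omega$, then $P(0)=|A(\Omega)|\le u(0)\le P(0)$. Thus $P-u$ vanishes at $0\in U$, and Hurwitz's theorem on $U$ again gives $u\equiv P$.

The symmetrized profile is therefore the Chebyshev profile. Since $dC\ge0$, the profile itself is supported on the same $N+1$ points. At the $N+1$ points of $I$ where $|P|=1$, the conditions $\mathrm{Re}\,A=P$ and $|A|\le1$ force $A=P$. Now $e^{j\omega\sigma}(A-P)$ is a polynomial of degree at most $N$ in $e^{j\omega\tau}$. It has $N+1$ distinct roots, because $I$ is shorter than the period $\Omega$. Hence $A\equiv P$.

For a profile of arbitrary length $D>0$, consider its $k$-fold convolution. This is nonnegative, has transform $A^k$, and has length at most $n\tau$ with $n=\lceil kD/\tau\rceil$. Equation (10) gives

$$\Big(\min_IS_0\Big)^k\le\mathcal T_n(s_r/s)^2\le e^{2n\,\mathrm{arccosh}(s_r/s)} .$$

Taking $k$th roots and letting $k\to\infty$ proves Eq. (11).

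## Appendix C: Fabrication Errors and Mismatch

For $0\le\omega\le\omega_r$, the errors of Sec. II satisfy

$$|(1+\delta_k)e^{j\omega\epsilon_k}-1|\le|\delta_k|+\omega|\epsilon_k|\le d .$$

They therefore change $A(\omega)$ by at most $dC_m=Md\,|A(\omega_r)|$. In units of the nominal $|A(\omega_r)|$, the amplitude is then at least $1-Md$ at $\omega_r$ and at most $1/R_N+Md$ on $I$. The total capacitance grows by at most a factor $1+d$, and the length grows by at most $2d/\omega_r$. This proves Eq. (13).

Next, let the two terminations have reflection coefficients of magnitude at most $\rho<1$. At fixed $V$, let $\mathbf a$ be the pair of waves emitted by the pad, and let $\mathbf b$ be the pair of total outgoing waves. Then $\mathbf b=\mathbf a+K\mathbf b$, where $K$ describes one reflection and one passage along the line, so $\|K\|\le\rho$. The absorbed power is proportional to

$$\|\mathbf b\|^2-\|K\mathbf b\|^2\le\|\mathbf a\|\,(1+\rho)\|\mathbf b\|\le\frac{1+\rho}{1-\rho}\,\|\mathbf a\|^2 . \tag{C1}$$

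Reflections can thus raise $G$ by at most a factor $(1+\rho)/(1-\rho)$, and its zeros remain exact.

The three-coupler filter also keeps its zeros if lumped capacitors $C_1,C_2,C_1$ are added to a uniform line with no adjustment of its ground capacitance. In a symmetric solution with no outgoing wave, $v=0$ at the outer couplers, and each sends a current $j\omega C_1V$ inward. The voltage at the center is then $\omega Z_0C_1V\sin\omega\tau$. Current conservation at the center requires

$$2C_1\cos\omega\tau+C_2\left(1-\omega Z_0C_1\sin\omega\tau\right)=0 . \tag{C2}$$

Assume $C_2<2C_1$ and $\omega_0Z_0C_1<2$. The left side is then negative at $\omega\tau=\pi$ and positive at $\pi/2$ and $3\pi/2$, so there is an exact zero on each side of $\omega_0$.

## Appendix D: Scaling to Multiple Qubits

Let resonator $k$ use the same profile, scaled by $\alpha_k$ and shifted by $x_k$. This can be arranged by routing the feedline past a row of resonators $N+1$ times in the same direction. Equation (A1) is linear in its sources, so the outgoing waves have amplitudes

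$$\frac{j\omega Z_0}{2}\,A(\pm\omega)\sum_k\alpha_kV_k\,e^{\pm j\omega x_k}. \tag{D1}$$

The factor $A$ is common to all terms. Its zeros therefore survive any crosstalk among the pad voltages $V_k$. The feedline length is $N\tau$ plus the spread of the $x_k$, however many resonators there are. The feedline also produces a reactive coupling between the resonators, which must be included when their frequencies are chosen.

For all-pass readout [15], take two identical resonators whose Chebyshev profiles are shifted by $\mp x_0/2$, and let $\varphi=\omega x_0/2$. A unit wave incident from the left drives the pads with currents $j\omega A\,\mathbf e$, where $\mathbf e=(e^{j\varphi},e^{-j\varphi})^T$ and $A$ is real. Let $\mathbf Y$ be the admittance matrix of the two pads. The reflection coefficient is

$$S_{11}=-G\,\mathbf e^T\mathbf Y^{-1}\mathbf e=-2G\left(\frac{\cos^2\varphi}{Y_e}-\frac{\sin^2\varphi}{Y_o}\right). \tag{D2}$$

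The even and odd admittances $Y_e$ and $Y_o$ have real parts $2G\cos^2\varphi$ and $2G\sin^2\varphi$. For $\omega_rx_0=\pi/2$, the reflection at $\omega_r$ vanishes exactly when $\mathrm{Im}\,Y_e=\mathrm{Im}\,Y_o$. This is the degeneracy condition of an all-pass resonator. It can be met with a direct reactive coupling between the pads, which leaves Eq. (D1) intact.

## Appendix E: Open-Ended Feedline

Let the feedline occupy $x\ge0$, with an open end at $x=0$. The kernel in Eq. (A2) becomes $e^{-j\omega|x-x'|}+e^{-j\omega(x+x')}$. Let $\tilde C$ be the profile together with its mirror image. The admittance at the pad is then exactly Eq. (2) evaluated for the profile $\tilde C/\sqrt2$.

The quantities $S_0$ and $M$ do not depend on the scale of a profile. Hence Eqs. (5), (10) and (11) hold with $S_0$, $M$ and $D$ computed from $\tilde C$. The Chebyshev profile is symmetric, so it is realized by $\lfloor N/2\rfloor+1$ couplers within a delay $N\tau/2$ of the open end. It is optimal among all capacitive profiles confined to that region.

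For $N=3$, the couplers lie at $\tau/2$ and $3\tau/2$, with capacitance ratio $3a:1$. For the 4–6 GHz band, $3a=2.71$. Both couplers lie at voltage nodes of the frequency $\omega_0$, so the central zero does not depend on their ratio.
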